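\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pa}{\mathsf P}
\newcommand{\Za}{\mathsf Z}
\newcommand{\occ}{\mathbf a}
\newcommand{\nn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ld}{\mathsf d}
\newcommand{\wG}{\widetilde G}
\newcommand{\bt}{\bar\theta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\title[Independent sets in large bipartite graph covers]
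{Coefficientwise Extremality and Rigidity\\ for Large Covers of All Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Watanabe conjectured in 2011 that, among the $M$-fold covers of a bipartite graph $G$, the disjoint union of $M$ copies has the most independent sets with any prescribed number of vertices in each fibre. This was known for $M=2$, and for bases glued from graphs of treewidth two and chordal bipartite graphs.

We prove the conjecture for every bipartite graph $G$ and every $M\ge M_0(G)$, simultaneously for all covers and all occupation profiles. Equality holds only when the cover is trivial above the occupied vertices. For profiles that are light on every neighborhood we give an explicit threshold independent of the size of $G$. In particular, the dual DP color function of a bipartite graph of maximum degree $\Delta$ equals its chromatic polynomial for $M\ge15(\Delta+1)^2$. The conjecture remains open for small $M$. We show that any threshold subexponential in the number of vertices would imply it in full.
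\end{abstract}
\maketitle

\section{Introduction}

\subsection{The question}
Fix a finite simple bipartite graph $G=(L,R,E)$ with vertex set $V$. An \emph{$M$-cover} $\wG$ is obtained by replacing each vertex $v$ with the fibre $\{v\}\times[M]$ and each edge with a perfect matching between the two fibres. For a \emph{profile} $\occ\in\mathbb Z_{\ge0}^V$, let $\Za_{\wG}(\occ)$ count the independent sets of $\wG$ having exactly $a_v$ vertices above each $v$. Write $\Pa_G(\occ)$ for this number when the cover consists of $M$ disjoint copies of $G$. Watanabe \cite[Conjecture~1]{Wat11} conjectured that always
\begin{equation}\label{eq:conj}
 \Za_{\wG}(\occ)\le\Pa_G(\occ).
\end{equation}
Equivalently, the $M$-th power of the multivariate independence polynomial of $G$ dominates the projected polynomial of $\wG$ in every coefficient. The motivation was the description of the Bethe approximation by graph covers \cite{Vontobel}.

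We use the terminology of \cite{Wat26}. Both counts vanish unless $\occ$ is \emph{feasible}, that is, $a_v\le M$ at each vertex and $a_u+a_v\le M$ on each edge. The \emph{active graph} $G_\occ$ is induced by the vertices with $a_v>0$. Following the matchings around a cycle gives a permutation, its \emph{holonomy}. A cover is \emph{flat} if every holonomy is the identity, in which case it is a disjoint union of copies of its base.

The main theorem of \cite{Wat26} proves \eqref{eq:conj} when $G_\occ$ has treewidth at most two or is chordal bipartite, with equality only for covers that are flat over $G_\occ$. That paper also treats graphs glued from such pieces along edges and vertices. Here we remove every structural hypothesis on the base, at the price of a lower bound on $M$.

\subsection{Main results}

\begin{mainthm}[Extremality and rigidity on every base]\label{thm:A}
For every finite bipartite graph $G$ there is an integer $M_0(G)$ with the following property. If $M\ge M_0(G)$, then every $M$-cover $\wG$ and every feasible profile $\occ$ satisfy
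\[
 \Za_{\wG}(\occ)\le\Pa_G(\occ),
\]
with equality if and only if $\wG$ is flat over $G_\occ$.
\end{mainthm}

The threshold depends on neither the cover nor the profile. Different occupations may be bounded, of order $\sqrt M$, or proportional to $M$, and the holonomy may move two labels or all of them. Thus each bipartite graph has at most finitely many covers violating the conjecture.

The proof uses compactness and gives no value for $M_0(G)$. The second theorem is explicit. Define the \emph{load} of a nonzero profile by
\[
 \ld(\occ)=\max_{v:\,a_v>0}\Bigl(a_v+\sum_{u\sim v}a_u\Bigr).
\]

\begin{mainthm}[Light profiles]\label{thm:B}
The inequality and the equality criterion of Theorem~\ref{thm:A} hold for every bipartite graph, every $M$-cover and every nonzero profile with $M\ge15\,\ld(\occ)^2$.
\end{mainthm}

We do not prove the conjecture for all $M$. In particular, Theorem~\ref{thm:A} does not contain the small covers treated in \cite{Wat26}. The third theorem measures what is missing. Let $M_*(n)$ be the least positive integer such that \eqref{eq:conj} holds for all $M\ge M_*(n)$ on all bipartite graphs with at most $n$ vertices. It is finite by Theorem~\ref{thm:A}.

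\begin{mainthm}[Threshold dichotomy]\label{thm:C}
Either $M_*(n)=1$ for every $n$, so that the conjecture is true, or there is $c>0$ such that $M_*(n)\ge e^{cn}$ for all large $n$.
\end{mainthm}

\subsection{Consequences for DP-coloring}
At the all-ones profile, $\Za_{\wG}$ counts the DP-colorings of a full cover, and $\Pa_G$ is the chromatic polynomial $P(G,M)$. The maximum of the former over all $M$-covers is the \emph{dual DP color function} $P^*_{DP}(G,M)$.

\begin{corollary}
Let $G$ be bipartite, with $n$ vertices and maximum degree $\Delta$, and let $M\ge15(\Delta+1)^2$. Then $P^*_{DP}(G,M)=P(G,M)$, and only flat covers attain the maximum. If also $M\ge n-1$, then
\[
 \frac{P^*_{DP}(G,M+1)}{(M+1)^n}\ge\frac{P^*_{DP}(G,M)}{M^n}.
\]
\end{corollary}
\begin{proof}
The all-ones profile has load $\Delta+1$, so Theorem~\ref{thm:B} applies. Dong \cite{Dong} proved the displayed inequality with $P$ in place of $P^*_{DP}$ for all $M\ge n-1$.
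\end{proof}

This gives the Dual-DP Shameful inequality, conjectured in \cite{KMS} for $M\ge n-1$, on all bipartite graphs with $15(\Delta+1)^2\le n-1$. The deduction from Dong's theorem is the one used in \cite{KMS,Wat26}.

\subsection{Relation to earlier work}
\paragraph{Positive activities.}
Ruozzi \cite{Ruozzi} proved the comparison after evaluating both polynomials at positive activities. We use his theorem to obtain a version with an exponential gap (Proposition~\ref{prop:gap}). Passing from values to coefficients of high powers is the subject of eventual positivity theorems \cite{Handelman,MS}. Those concern fixed polynomials, whereas our cover changes with $M$ and may be connected.

\paragraph{Two sheets.}
The case $M=2$ follows by exchanging components of a symmetric difference; see Csikv\'ari \cite{Csikvari} and \cite[Section~2]{Wat26}. The same classical exchange proves Lemma~\ref{lem:cov}.

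\paragraph{Color functions.}
The identity $P^*_{DP}=P$ was known for complete bipartite graphs \cite{KMS}, bipartite generalized theta graphs \cite{Theta}, and the classes of \cite{Wat26}. Kaul, Mudrock, Sharma and Ullyot \cite{KMSU} determined the \emph{minimum} number of DP-colorings of a bipartite graph for large $M$. For list colorings, broken circuits were used by Wang, Qian and Yan \cite{WQY}, and Zhang and Dong \cite{ZD} obtained a threshold linear in $\Delta$. The polymer treatment of the chromatic polynomial behind Theorem~\ref{thm:B} goes back to Sokal \cite{Sokal}.

\subsection{Methods and organization}
Along a hypothetical sequence of counterexamples, $\occ/M$ approaches a face of the polytope of feasible profiles. We attach a formal variable to each inequality that is tight on this face, and expand the logarithm of the ratio of the two generating functions. This logarithm has negative coefficients, even for a twisted square. The central fact is that every term is controlled by a \emph{positive} squarefree term dividing it. Since the tight inequalities have slack $o(M)$, the positive terms dominate when a coefficient is extracted. Directions along the face are handled by a saddle point.

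Section~\ref{sec:closed} proves two inequalities for random closed sets. Section~\ref{sec:expand} constructs the expansion, Section~\ref{sec:sign} identifies its positive terms, and Section~\ref{sec:extract} proves Theorem~\ref{thm:A}. Sections~\ref{sec:light} and~\ref{sec:amplify} prove Theorems~\ref{thm:B} and~\ref{thm:C}. Three analytic lemmas of standard type are proved in Appendix~\ref{app}.

\section{Closed sets, sheets, and an exponential gap}\label{sec:closed}

Orient all edges from $L$ to $R$, in $G$ and in its covers. A vertex set $X$ is \emph{closed} if no edge leads from $X$ to its complement. It \emph{cuts} an edge if it contains the head but not the tail. Complementing on the right side turns independent sets into closed sets. Hence $\Za_{\wG}(\occ)$ counts closed sets with \emph{rank vector} $r$, where $r_v$ is the number of elements above $v$:
\[
 r_v=a_v\quad(v\in L),\qquad r_v=M-a_v\quad(v\in R).
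\]
Feasibility says that $0\le r\le M$ and that $r$ is nondecreasing along edges. The \emph{level sets} $\{v:r_v\ge i\}$, $i\in[M]$, are then closed in $G$, and their indicators sum to $r$.

Consider a cover of a subgraph $K$ of $G$. Call one of its components a \emph{sheet} if it projects isomorphically onto a component of $K$. Let $m_C$ be the number of labels moved by the holonomy of a cycle $C$. If $\mu>0$ vertices of the cover lie outside sheets, then
\begin{equation}\label{eq:moved}
 \frac{\mu}{|V||E|}\le\max_{C\subseteq K}m_C\le\mu.
\end{equation}
Indeed, after a spanning forest is relabeled to the identity, a vertex lies in a sheet exactly when every fundamental cycle of its base component fixes its label.

A \emph{Gibbs measure} gives each closed set a probability proportional to the product of positive vertex activities over its elements. We also allow conditioning on some specified edges being uncut.

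\begin{lemma}[Covariance]\label{lem:cov}
Under a Gibbs measure, increasing functions of $X$ have nonnegative covariance. If $N_1,N_2$ are nonempty subsets of a connected vertex set $W$, then
\[
 \Cov\bigl(\one_{N_1\subseteq X},\one_{N_2\subseteq X}\bigr)
 \ge\Pr(W\subseteq X)\Pr(W\cap X=\varnothing).
\]
\end{lemma}
\begin{proof}
For an independent copy $X'$ of $X$,
\[
 2\Cov(f,f')=\mathbb E\,(f(X)-f(X'))(f'(X)-f'(X')).
\]
Condition on $X\cap X'$ and $X\cup X'$. Each component of $X\triangle X'$ lies wholly in $X$ or wholly in $X'$, and these choices are independent and uniform. Both differences are increasing functions of the choices and have mean zero. By Harris's inequality \cite{Harris}, the conditional expectation is nonnegative. For the two indicators, the product equals one whenever $W\subseteq X\triangle X'$. That event has probability $2\Pr(W\subseteq X)\Pr(W\cap X=\varnothing)$.
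\end{proof}

\begin{theorem}[{Ruozzi \cite[Theorem~3.8]{Ruozzi}}]\label{thm:ruozzi}
Let $f\ge0$ be log-supermodular on $j$-tuples of subsets of a finite set, and let $f_1,\dots,f_j\ge0$ be functions of one subset. Suppose that $f(X_1,\dots,X_j)\le\prod_if_i(X_{(i)})$ always holds, where $X_{(i)}$ consists of the points lying in at least $i$ of the sets. Then $\sum f\le\prod_i\sum f_i$.
\end{theorem}

\begin{proposition}[Exponential gap]\label{prop:gap}
Let $K\subseteq G$ be connected, with positive activities and partition function $p_K$. Suppose every marginal $\pi_v=\Pr(v\in X)$ lies in $[\eta,1-\eta]$. If $\Pi$ is the partition function of a $j$-cover of $K$ with no sheet, then $\Pi\le e^{-cj}p_K^j$, where $c=c(G,\eta)>0$.
\end{proposition}
\begin{proof}
Put $\zeta=\log(p_K^j/\Pi)$, and let $\widetilde X$ be the random closed set of the cover. Fix $v$ and $J\subseteq[j]$. Let $f$ be the weight of closed sets of the cover, restricted to those meeting the fibre of $v$ in $J$. Let $f_i$ be the weight of closed sets of $K$, restricted to those containing $v$ if $i\le|J|$ and omitting $v$ otherwise. Level sets are closed and preserve the total weight, so Theorem~\ref{thm:ruozzi} gives
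\[
 \Pr(\widetilde X\text{ meets the fibre of $v$ in }J)\le e^\zeta\pi_v^{|J|}(1-\pi_v)^{j-|J|}.
\]
The law on this fibre therefore has relative entropy at most $\zeta$ with respect to independent Bernoulli$(\pi_v)$ variables. As the reference is a product, the relative entropies on disjoint parts of the fibre also sum to at most $\zeta$.

Choose a cycle $C$ with $m_C\ge j/(|V||E|)$. Base it at $v$, and call its holonomy $\gamma$. There are at least $m_C/3$ disjoint pairs $\{i,\gamma i\}$ with $i\ne\gamma i$. Each gives a lifted path from $(v,i)$ to $(v,\gamma i)$, and these paths are disjoint. For each path, add the relative entropy of its pair of ends to those of its interior vertices. Some path $W$ has total at most $3|C|\zeta/m_C$.

Suppose $\zeta/j$ is sufficiently small in terms of $G$ and $\eta$. By Pinsker's inequality, all marginals on $W$ lie in $[\eta/2,1-\eta/2]$, and the covariance of its ends is less than $(\eta/2)^{2|W|}$. But both parts of Lemma~\ref{lem:cov} together bound that covariance below by
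\[
 \prod_{w\in W}\Pr(w\in\widetilde X)\Pr(w\notin\widetilde X)\ge(\eta/2)^{2|W|},
\]
a contradiction.
\end{proof}

\section{Expansion around a limiting profile}\label{sec:expand}

A cover that is flat over $G_\occ$ clearly gives equality. So if Theorem~\ref{thm:A} fails for $G$, there is a sequence of covers $\wG$ and feasible profiles $\occ$, with $M\to\infty$, such that
\begin{equation}\label{eq:bad}
 \wG\text{ is not flat over }G_\occ,\qquad \Za:=\Za_{\wG}(\occ)\ge\Pa:=\Pa_G(\occ).
\end{equation}
We assume this until the end of Section~\ref{sec:extract} and pass to subsequences freely. All statements are for large $M$. The positive constants $c,A$ and those implicit in $O(\cdot)$ do not depend on $M$, and may change from line to line. We write $|\beta|$ for the sum of the entries of a vector $\beta$.

\subsection{Tight arcs and coordinates}
We may assume that the rank vectors of the profiles satisfy $r/M\to\bar r\in[0,1]^V$. A vertex is \emph{low} if $\bar r_v=0$, \emph{high} if $\bar r_v=1$, and \emph{free} otherwise. The free vertices induce the \emph{free graph}.

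Adjoin symbols $\hat0,\hat1$ and arcs $\hat0v$, $v\hat1$ for all $v\in V$. In a cover, every lift of $v$ has its own copies of these arcs. Each closed set is understood to contain $\hat1$ and omit $\hat0$. For $(N,r')\in\mathbb Z\times\mathbb Z^V$, put $r'_{\hat0}=0$ and $r'_{\hat1}=N$, and call $r'_v-r'_u$ the \emph{slack} of the arc or edge $uv$. For a closed set in an $N$-cover, the slack is the number of cut lifts of $uv$.

Let $T$ be the set of \emph{tight} arcs. It consists of $\hat0v$ for low $v$, of $v\hat1$ for high $v$, and of the edges $uv$ with $\bar r_u=\bar r_v$. Write $s\in\mathbb Z^T$ for the vector of tight slacks. The tight edges split the free vertices into $q\ge0$ connected \emph{classes}. Choose one vertex in each class, and record the ranks at these vertices in a vector in $\mathbb Z^q$. Given $N$, this vector and $s$ determine all ranks. For our target $r$, call the two vectors $\ell$ and $g$. Then
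\[
 \ell/M\to\bar\ell,\qquad \varepsilon:=(|g|+1)/M\to0.
\]

For a cover $H$, define
\[
 \Pi_H(\theta,y)=\sum_{X\text{ closed}}e^{\theta\cdot\ell(X)}y^{s(X)}
 \qquad(\theta\in\mathbb C^q,\ y\in\mathbb C^T),
\]
where $\ell(X)$ and $s(X)$ are the two vectors of $X$. Write $p=\Pi_G=\sum_\beta p_\beta(\theta)y^\beta$. The numbers $\Za$ and $\Pa$ are the coefficients of $e^{\theta\cdot\ell}y^g$ in $\Pi_{\wG}$ and $p^M$.

The closed sets of $G$ counted by $p_0$ are the \emph{ground sets}. They contain the high vertices, omit the low ones, and split no class. Thus $p_0=\prod_Kp_{0,K}$, a product over the components $K$ of the free graph.

Let $\cS$ be the set of nonnegative vectors of the form $s(N,r')$ with $(N,r')$ integral. It is closed under sums, and under differences that remain nonnegative. Its \emph{atoms} are its minimal nonzero elements. Every element of $\cS$ is a sum of atoms.

\begin{lemma}\label{lem:ground}
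\textup{(i)} There is $\bt\in\mathbb R^q$ with $\nabla\log p_0(\bt)=\bar\ell$. The Hessian of $\log p_0$ is positive definite there, and $|p_0(\bt+i\varphi)|<p_0(\bt)$ for real $\varphi\notin2\pi\mathbb Z^q$.

\textup{(ii)} Every atom $\alpha$ equals $s(X)$ for a closed set $X$ of $G$. Hence there are finitely many atoms, they are $0/1$ vectors, and $p_\alpha(\bt)>0$.
\end{lemma}
\begin{proof}
(i) For $t$ uniform in $(0,1)$, the sets $\{v:\bar r_v>t\}$ are ground sets with mean $\bar r$. This remains true after a small change of the value on each class. So $\bar\ell$ is interior to the convex hull of the exponents of $p_0$, and $\log p_0(\theta)-\bar\ell\cdot\theta$ attains its minimum on $\mathbb R^q$. Adding the classes to the high vertices in decreasing order of $\bar r$ gives a chain of ground sets whose exponents differ by the unit vectors. This implies the other two assertions.

(ii) Some integral pair has zero slack on $T$ and positive slack elsewhere. Add a large multiple of it to a pair representing $\alpha$. The result is feasible, and its level sets express $\alpha$ as a sum of vectors $s(X)$. Only one of them can be nonzero.
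\end{proof}

\subsection{Untwisting the free graph}
Let $Y$ be the set of vertices of $\wG$ that lie above the free graph and outside its sheets, and put $k=|Y|$. Above a free component $K$, these vertices form a cover of some degree $k_K\ge0$. Rejoin them into $k_K$ sheets. From now on, $H$ denotes the resulting $M$-cover of $G$. It is flat over the free graph, and $H=\wG$ if $k=0$.

Let $Q$ and $\Pi_{H-Y}$ be the generating functions of the closed sets of $\wG[Y]$ and of $H-Y=\wG-Y$. Their $y$-exponents lie in $\cS$. Put $Q_0=\prod_Kp_{0,K}^{k_K}$. No tight edge leaves $Y$, so deleting the edges that do leave it gives
\begin{equation}\label{eq:cut}
 \Pi_{\wG}\preceq Q\,\Pi_{H-Y}\qquad\text{coefficientwise}.
\end{equation}
We also have, for some $c,\tau_0>0$,
\begin{equation}\label{eq:Qgap}
 Q(\bt,\tau\one)\le e^{-ck}Q_0(\bt)\qquad(0<\tau\le\tau_0).
\end{equation}
To see this, note that on a free component $K$ the weights at $(\bt,\tau\one)$ come from vertex activities. They are bounded above for $\tau\le1$, and the weights of $K$ and $\varnothing$ do not depend on $\tau$. So the marginals stay away from $0$ and $1$. Proposition~\ref{prop:gap} applies with a uniform constant, and $p_K(\bt,\tau\one)\le e^{O(\tau)}p_{0,K}(\bt)$.

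\subsection{Three logarithms}
For $S\subseteq T$, let $\cX_S$ be the family of closed sets of $G$ that cut no tight arc outside $S$. It is closed under union and intersection. Let $X_S^+$ and $X_S^-$ be its largest and smallest members, and put
\[
 G_S=G[X_S^+\setminus X_S^-].
\]
These graphs increase with $S$, and $G_\varnothing$ is the free graph. Let $\mu(S)$ be the number of vertices of $H|_{G_S}$ outside sheets. It is increasing in $S$, and $\mu(\varnothing)=0$. Abbreviate $\mu(\supp\beta)$ to $\mu(\beta)$.

Set $y_e=0$ for $e\notin S$. A closed set that still contributes to $\Pi_H$ has all its level sets in $\cX_S$. It therefore contains the fibres above $X_S^-$ and misses those outside $X_S^+$. Edges leaving or entering $G_S$ then impose no constraint. Consequently \emph{this specialization of $\Pi_H$ factors over the components of $H|_{G_S}$}, and a sheet contributes the same factor as its base component.

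Define
\[
 u=M\log\frac p{p_0},\qquad
 \Phi=\log\frac{p^M}{\Pi_H},\qquad
 \Psi=\log\frac{Q_0\Pi_{H-Y}}{\Pi_H}.
\]
These are power series in $y$ with exponents in $\cS\setminus\{0\}$.

\begin{lemma}[Convergence]\label{lem:logs}
On a fixed polydisc around $\bt$, the coefficients of these series are holomorphic, real at real points, and satisfy
\[
 |u_\beta|\le MA^{|\beta|},\qquad
 |\Phi_\beta|\le\mu(\beta)A^{|\beta|},\qquad
 |\Psi_\beta|\le kA^{|\beta|}.
\]
\end{lemma}
\begin{proof}
Choose the polydisc so that every $p_{0,K}$ is bounded away from zero on it. Call the $|T|M$ lifts of tight arcs \emph{sites}, and sort the closed sets of $H$ by their set $\cD$ of cut sites. This set determines the state of every lift of a low or high vertex. Hence
\begin{equation}\label{eq:sites}
 \frac{\Pi_H}{p_0^M}=\sum_{\cD}\prod_{x\in\cD}y_x\prod_j\psi_j(\cD),
\end{equation}
where $y_x$ is the variable of the arc below $x$, and the factors $\psi_j$ are of two kinds.
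\begin{itemize}
\item A lifted edge with no free end gives the indicator that the states of its ends are allowed and agree with $\cD$.
\item A sheet over a free component $K$ gives the sum of $e^{\theta\cdot\ell(X)}/p_{0,K}$ over its closed subsets $X$ that agree with $\cD$ and are compatible with the states of its neighbors.
\end{itemize}
Each factor is bounded, equals one at $\cD=\varnothing$, and depends on boundedly many sites. Each site affects boundedly many factors.

By Lemma~\ref{lem:zero}, the logarithm of \eqref{eq:sites} is holomorphic and $O(M)$ for $y$ in a fixed polydisc. Moreover, changing $j$ of the factors changes the logarithm by $O(j)$. For the two sums agree once the $O(j)$ sites affecting those factors are given weight zero.

The trivial cover gives $u=O(M)$. To obtain $Q_0\Pi_{H-Y}/p_0^M$, replace the factor of each sheet in $Y$ by the indicator that $\cD$ has no site in it. This gives $\Psi=O(k)$. Finally, rejoin the $\mu(S)$ vertices outside the sheets of $H|_{G_S}$ into sheets. This changes $O(\mu(S))$ factors, and the new cover has generating function $p^M$ when $y$ is supported in $S$. So $\Phi=O(\mu(S))$ for such $y$. Cauchy's estimates finish the proof.
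\end{proof}

\section{The sign of the logarithmic defect}\label{sec:sign}

Pass to a subsequence along which each $\mu(S)$ is always zero or never zero, and all ratios of nonzero values converge in $[0,\infty]$. Call $S$ \emph{critical} if $\mu(S)>0$ and $\mu(S')=o(\mu(S))$ for every proper subset $S'$. Every $S$ with $\mu(S)>0$ contains a critical set $S'$ with $\mu(S')\ge c\mu(S)$: take a minimal subset whose value has the same order. Critical sets are nonempty.

\begin{proposition}[Critical terms are positive]\label{prop:critical}
If $S$ is critical, then its indicator $\one_S$ belongs to $\cS$, and $\Phi_{\one_S}(\bt)\ge c\mu(S)$.
\end{proposition}
\begin{proof}
\emph{Step 1: blocks.}
Let $S''\subseteq S$ consist of the tight arcs cut by $X_S^+$ or $X_S^-$. Then $G_{S''}=G_S$, so $S''=S$ by criticality. A tight arc cut by $X_S^+$ enters a low vertex of $G_S$ from outside $G_S$. One cut by $X_S^-$ leaves $G_S$ from a high vertex. In particular, no arc of $S$ has both ends in $G_S$.

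The \emph{blocks} are the components of the subgraph of $G_S$ induced by its low vertices, together with the components of that induced by its high vertices. Say there are $b$ of them. Edges inside a block are tight and not in $S$, so no member of $\cX_S$ splits a block. Let $S(U)$ be the set of arcs of $S$ with an end in the block $U$. These sets are nonempty and partition $S$.

If $U$ is low, then $X_\varnothing^+\cup U$ is closed and has slack vector $\one_{S(U)}$. If $U$ is high, the same holds for $X_\varnothing^-\setminus U$. Summing over blocks gives $\one_S\in\cS$. Put $t_U=\prod_{e\in S(U)}y_e$. For $X\in\cX_S$, the monomial $y^{s(X)}$ is the product of $t_U$ over the blocks whose state differs from their state in a ground set. In $H$, a component of degree $j$ above $U$ changes state as a whole, with weight $t_U^j$.

\emph{Step 2: the linear term in one block.}
Fix a block $U$. Reversing all arcs and complementing interchanges low and high, so assume $U$ is low. Put $S'=S\setminus S(U)$. Then $G_{S'}=G_S-U$.

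Set $\theta=\bt$, set $y_e=0$ outside $S$, and give $t_{U'}$ a small value $\tau>0$ for every block $U'\ne U$. At $t_U=0$ we obtain Gibbs measures on $G_{S'}$ and on $H|_{G_{S'}}$. Let $N$ be the set of neighbors of $U$ in $G_{S'}$. These are free or high, so the edges point from $U$ to $N$. Fix $v\in U$. The coefficient of $t_U$ in $\Phi$ is
\begin{equation}\label{eq:linear}
 \sum_{i=1}^M(\pi-\pi_i),\qquad \pi=\Pr(N\subseteq X).
\end{equation}
Here $U_i$ denotes the component of $H|_U$ through $(v,i)$. If $U_i$ is a sheet over $U$, then $\pi_i$ is the probability that all its neighbors in $H|_{G_{S'}}$ are present. Otherwise $\pi_i=0$. The ground set $X_\varnothing^+$ contains $N$, so $\pi\ge c$ uniformly in $\tau$.

Call $i$ \emph{exceptional} if $U_i$ is a sheet adjacent to a component of $H|_{G_{S'}}$ that is not a sheet. There are $O(\mu(S'))=o(\mu(S))$ exceptional labels, and each contributes at least $-1$ to \eqref{eq:linear}.

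Suppose $U_i$ is a sheet and $i$ is not exceptional. The neighbors of $U_i$ lie in sheets over $G_{S'}$, which are independent under the Gibbs measure. Project the neighbors in each such sheet to $G$. This gives boundedly many sets $N_1,N_2,\dots$ with union $N$, and
\[
 \pi_i=\prod_j\Pr(N_j\subseteq X)\le\pi
\]
by Lemma~\ref{lem:cov}. Call $i$ \emph{split} if two of these sheets lie over the same component $K$ of $G_{S'}$. Apply the second part of that lemma to the two corresponding sets. All remaining factors are at least $c$, so
\begin{equation}\label{eq:split}
 \pi-\pi_i\ge c\Pr(K\subseteq X)\Pr(K\cap X=\varnothing)\ge c\tau^{b-1}.
\end{equation}
The last inequality holds because filling $K$ costs one factor $\tau$ per low block in $K$, and emptying it costs one per high block.

\emph{Step 3: many labels lose.}
By \eqref{eq:moved}, some cycle $C$ of $G_S$ has $m_C\ge c\mu(S)$. It meets $U$, since otherwise $m_C\le\mu(S')$. Take $v\in C\cap U$ in Step~2.

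Suppose $U_i$ is a sheet and $i$ is neither exceptional nor split. Follow the lift of $C$ from $(v,i)$. Whenever it leaves $U_i$, it enters the only sheet adjacent to $U_i$ over some component $K$. Every edge between $U$ and $K$ has a lift joining $U_i$ to that sheet, so the walk comes back to $U_i$. Therefore the holonomy of $C$ fixes $i$.

It follows that each nonexceptional label moved by $C$ either is split or has $\pi_i=0$. The sum \eqref{eq:linear} is thus at least $c\tau^{b-1}\mu(S)-o(\mu(S))$.

On the other hand, expand \eqref{eq:linear} using Lemma~\ref{lem:logs}. Monomials that omit some block contribute $o(\mu(S))$, by criticality. Those that contain every block and are not squarefree contribute $O(\tau^b\mu(S))$. Hence
\[
 \tau^{b-1}\Phi_{\one_S}(\bt)\ge\bigl(c\tau^{b-1}-A\tau^b-o(1)\bigr)\mu(S),
\]
with $c$ and $A$ independent of $\tau$. A small fixed $\tau$ gives the result.
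\end{proof}

\section{Coefficient extraction}\label{sec:extract}

\subsection{Restoring the atoms}
We shall interpolate between $u$ and $u-\Phi$. This requires the coefficients of the atoms to stay of order $M$, which can fail at $u-\Phi$. We first enlarge $\Pi_H$ to prevent this.

Let $\alpha$ be an atom. If $\mu(\alpha)=0$, then $\Phi_\alpha=0$. Otherwise $\supp\alpha$ contains a critical set $S$, and $\one_S\in\cS$ forces $\alpha=\one_S$. In both cases $\Phi_\alpha(\bt)\ge0$. Also $\Phi_\alpha(\bt)\le u_\alpha(\bt)$, because the difference is the coefficient of $y^\alpha$ in $\Pi_H/p_0^M$. Put
\[
 \kappa(y)=\frac12\sum_\alpha\Phi_\alpha(\bt)y^\alpha,\qquad \Phi^+=\Phi-\kappa.
\]
Multiplying a series with nonnegative coefficients by $e^\kappa$ cannot decrease any coefficient, and
\[
 \Pi_He^\kappa=p_0^M\exp(u-\Phi^+).
\]
The series $\Phi^+$ still satisfies the bounds in Lemma~\ref{lem:logs} and Proposition~\ref{prop:critical}. For $0\le x\le1$, the coefficient of an atom in $u-x\Phi^+$ is at least $u_\alpha(\bt)/2\ge cM$ at $\bt$. By Cauchy's estimates, on a smaller fixed polydisc $\Omega$ it differs from that value by at most half of it.

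Write $\|\cdot\|$ for the supremum norm on $\Omega$. We take $\Omega$ small enough for Lemma~\ref{lem:saddle}, and call its radius $4\rho$.

\subsection{Separating the atoms}
For each $\beta\in\cS$ choose a vector $\nu(\beta)$ of nonnegative integers, indexed by the atoms, with $\sum_\alpha\nu_\alpha(\beta)\alpha=\beta$. Make the choice first for the vectors $\one_S$ with $S$ critical. For any other $\beta$ with $\mu(\beta)>0$, pick a critical set $S(\beta)\subseteq\supp\beta$ with $\mu(S(\beta))\ge c\mu(\beta)$. Since $\beta-\one_{S(\beta)}$ is a nonzero element of $\cS$, we can arrange that
\begin{equation}\label{eq:lift}
 \nu(\beta)\ge\nu(\one_{S(\beta)}),\qquad \nu(\beta)\ne\nu(\one_{S(\beta)}).
\end{equation}
The map $\nu$ is injective, and $|\beta|\le|T||\nu(\beta)|$.

Introduce one variable $z_\alpha$ for each atom. For $F=\sum_{\beta\ne0}F_\beta y^\beta$, put
\[
 W_\nn(F)=[z^\nn]\exp\Bigl(\sum_\beta F_\beta z^{\nu(\beta)}\Bigr).
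\]
Substituting $z_\alpha=y^\alpha$ shows that
\begin{equation}\label{eq:fibres}
 [y^\gamma]e^F=\sum_{\nn\vdash\gamma}W_\nn(F),
\end{equation}
where $\nn\vdash\gamma$ means $\sum_\alpha n_\alpha\alpha=\gamma$.

Let $|\nn|\le|g|$. Lemma~\ref{lem:dilute} applies to $u-x\Phi^+$ for all $x\in[0,1]$ and $\theta\in\Omega$. It gives holomorphic functions $h_\nn,\Lambda_\nn$ on $\Omega$, real at real points, with
\[
 W_\nn(u)=e^{h_\nn},\qquad W_\nn(u-\Phi^+)=e^{h_\nn-\Lambda_\nn}.
\]
It also gives
\begin{equation}\label{eq:step}
 h_{\nn-e_\alpha}-h_\nn=\log(n_\alpha/M)+O(1)\qquad(n_\alpha\ge1),
\end{equation}
where $e_\alpha$ is a unit vector. Summing these steps yields $\|h_\nn\|=o(M)$. With falling factorials $(n)_j$, define
\[
 \omega_\nn(\nu)=M^{-|\nu|}\prod_\alpha(n_\alpha)_{\nu_\alpha},\qquad
 \delta_\nn=\sum_{S\text{ critical}}\mu(S)\,\omega_\nn(\nu(\one_S)).
\]
Note that $\delta_\nn=O(\varepsilon M)=o(M)$.

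\begin{lemma}\label{lem:Lambda}
Uniformly in $|\nn|\le|g|$, we have $\|\Lambda_\nn\|=O(\delta_\nn)$ and $\Lambda_\nn(\bt)\ge c\delta_\nn$.
\end{lemma}
\begin{proof}
Differentiating in $x$ gives
\begin{equation}\label{eq:interp}
 \Lambda_\nn=\int_0^1\sum_{\beta:\,\nu(\beta)\le\nn}\Phi^+_\beta\,
 \frac{W_{\nn-\nu(\beta)}(u-x\Phi^+)}{W_\nn(u-x\Phi^+)}\,dx.
\end{equation}
By Lemma~\ref{lem:dilute}, the quotient has modulus at most $A^{|\nu(\beta)|}\omega_\nn(\nu(\beta))$. At $\bt$ it is at least $A^{-|\nu(\beta)|}\omega_\nn(\nu(\beta))$. The terms $\beta=\one_S$ with $S$ critical therefore contribute $O(\delta_\nn)$ on $\Omega$. At $\bt$ they contribute at least $c\delta_\nn$, by Proposition~\ref{prop:critical}.

For any other nonzero term, put $S=S(\beta)$ and $j=|\nu(\beta)|-|\nu(\one_S)|$. By \eqref{eq:lift}, we have $j\ge1$ and $\omega_\nn(\nu(\beta))\le\varepsilon^j\omega_\nn(\nu(\one_S))$. The term is thus $O((A\varepsilon)^j\delta_\nn)$. There are only polynomially many in $j$ of these terms for each $j$, so their sum is $O(\varepsilon\delta_\nn)$.
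\end{proof}

\subsection{The free directions}
Put $\cN=p_0(\bt)^Me^{-\ell\cdot\bt}$. For $h$ holomorphic on $\Omega$ and real at real points, define
\[
 J(h)=\frac1{(2\pi)^q}\int_{[-\rho,\rho]^q}p_0(\theta)^Me^{-\ell\cdot\theta+h(\theta)}\,d\varphi,
 \qquad\theta=\bt+i\varphi.
\]
If $q=0$, this means $J(h)=e^h$. For two such functions with $\|h\|,\|\psi\|=o(M)$, Lemma~\ref{lem:saddle} says that $J(h)>0$ and
\begin{equation}\label{eq:J}
 J(h)=\cN e^{o(M)},\qquad J(h+\psi)=J(h)\,e^{\psi(\bt)+o(\|\psi\|)}.
\end{equation}
With Lemma~\ref{lem:Lambda}, this gives
\begin{equation}\label{eq:loss}
 J(h_\nn-\Lambda_\nn)\le e^{-c\delta_\nn}J(h_\nn).
\end{equation}

The coefficient of $e^{\theta\cdot\ell}$ is a Fourier integral over $\varphi\in[-\pi,\pi]^q$. We claim that the part outside $[-\rho,\rho]^q$ is $O(\cN e^{-cM})$ for the coefficient of $y^g$ in $p^M$ and in $\Pi_He^\kappa$. If $k=o(M)$, we claim the same for $Q\,\Pi_{H-Y}e^\kappa$.

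Indeed, there are only $e^{o(M)}$ sets $\cD$ of at most $|g|$ sites. For each of them, all but $o(M)$ of the free sheets contribute their factor $p_{0,K}(\theta)$, and the others contribute bounded factors. The coefficients of $e^\kappa$ of degree at most $|g|$ have sum $e^{o(M)}$. When $k=o(M)$, the coefficients of $Q$ also have sum $e^{o(M)}$. On the region in question $|p_0(\theta)|\le e^{-c}p_0(\bt)$ by Lemma~\ref{lem:ground}, and the claim follows.

In particular, by \eqref{eq:fibres} and \eqref{eq:J},
\begin{equation}\label{eq:P}
 \Pa=\sum_{\nn\vdash g}J(h_\nn)+O(\cN e^{-cM})=\cN e^{o(M)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Along a subsequence, one of three cases holds. In each we contradict \eqref{eq:bad} by showing $\Za<\Pa$.

\emph{Case 1: $k=0$.} Here $H=\wG$. Take a cycle of $G_\occ$ with nontrivial holonomy. Its vertices satisfy $0<r_v<M$, and the level sets of $r$ belong to $\cX_{\supp g}$. So the cycle lies in $G_{\supp g}$, and $\mu(g)>0$. Hence $\supp g$ contains a critical set $S$. Since $g-\one_S\in\cS$, some $\nn\vdash g$ satisfies $\nn\ge\nu(\one_S)$, and then $\delta_\nn\ge M^{-|T|}$.

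Bound $\Za$ by the corresponding coefficient of $\Pi_He^\kappa$. By \eqref{eq:J}--\eqref{eq:P},
\[
 \Pa-\Za\ge\sum_{\nn\vdash g}\bigl(1-e^{-c\delta_\nn}\bigr)J(h_\nn)-O(\cN e^{-cM})
 \ge\cN e^{-o(M)}-O(\cN e^{-cM})>0.
\]

\emph{Case 2: $1\le k=o(M)$.} Write $Q=\sum Q_{\ell',\beta}\,e^{\theta\cdot\ell'}y^\beta$, where $Q_{\ell',\beta}\ge0$ and $|\ell'|\le k$. By \eqref{eq:cut}, $\Za$ is at most the corresponding coefficient of
\[
 Q\,\Pi_{H-Y}\,e^\kappa=Q\,Q_0^{-1}p_0^M\exp(u-\Phi^++\Psi).
\]
As $k=o(M)$, Lemma~\ref{lem:dilute} also applies to $u-\Phi^++x\Psi$. Interpolating as in \eqref{eq:interp}, we find that adding $\Psi$ changes $\log W_\nn$ by $O(\varepsilon k)$ on $\Omega$. The functions $\theta\cdot\ell'$ and $\log Q_0$ have norm $O(k)$. So \eqref{eq:J} and \eqref{eq:loss} give
\[
 \Za\le\frac{e^{o(k)}}{Q_0(\bt)}\sum_{\ell',\ \beta\le g}Q_{\ell',\beta}\,e^{\bt\cdot\ell'}
 \sum_{\nn\vdash g-\beta}J(h_\nn)+O(\cN e^{-cM}).
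\]
By \eqref{eq:step} and \eqref{eq:J}, each added atom multiplies $J(h_\nn)$ by at least $c/\varepsilon$. Therefore $J(h_\nn)\le\tau_0^{|\beta|}J(h_{\nn+\nu(\beta)})$. The map $\nn\mapsto\nn+\nu(\beta)$ is injective and sends decompositions of $g-\beta$ to decompositions of $g$. Now \eqref{eq:Qgap} and \eqref{eq:P} yield
\[
 \Za\le\Bigl(e^{o(k)}\frac{Q(\bt,\tau_0\one)}{Q_0(\bt)}+o(1)\Bigr)\Pa
 \le\bigl(e^{-ck+o(k)}+o(1)\bigr)\Pa<\Pa.
\]

\emph{Case 3: $k\ge c'M$ for a fixed $c'>0$.} Bound the coefficient by an evaluation at $(\bt,\tau\one)$. Lemma~\ref{lem:logs} gives $Q_0\Pi_{H-Y}=p_0^Me^{O(\tau M)}$ there. By \eqref{eq:cut} and \eqref{eq:Qgap},
\[
 \Za\le\tau^{-|g|}\,\cN\,e^{-ck+O(\tau M)}.
\]
For a small fixed $\tau$ this is at most $\cN e^{-cc'M/2}$, which is less than $\Pa$ by \eqref{eq:P}.
\end{proof}

\section{An explicit threshold for light profiles}\label{sec:light}

We use the Koteck\'y--Preiss criterion \cite{KP} in the following form. Take finitely many polymers $\gamma$ with real weights $w(\gamma)$, sizes $|\gamma|>0$, and a symmetric reflexive incompatibility relation $\nsim$. Suppose that
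\begin{equation}\label{eq:KP}
 \sum_{\gamma'\nsim\gamma}|w(\gamma')|e^{|\gamma'|}\le|\gamma|\qquad\text{for every }\gamma.
\end{equation}
Then the sum of $\prod w(\gamma)$ over pairwise compatible families is nonzero. Scaling the weights down to zero shows that it is positive. We also use that, in a graph of maximum degree at most $\ld$, a given vertex lies in at most $(e\ld)^{j-1}$ subtrees with $j$ vertices \cite[Section~4]{Sokal}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\ld=\ld(\occ)$. We may assume that $G_\occ$ contains a cycle, so $\ld\ge3$.

\emph{Step 1: broken circuits.}
Replace each vertex $v$ by $a_v$ \emph{particles}. Join particles of the same vertex by \emph{internal} edges, and particles of adjacent vertices by \emph{cross} edges. In the resulting graph $B$, closed neighborhoods have at most $\ld$ elements.

A labeling $f:V(B)\to[M]$ \emph{violates} an internal edge if the two labels are equal, and a cross edge if they are matched in $\wG$. Exactly $\Za\prod_va_v!$ labelings violate no edge.

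Order the particles. Order the cross edges lexicographically by left and right end, and place all internal edges after them. An edge $\sigma\notin F$ is \emph{active} for a forest $F\subseteq E(B)$ if it is the smallest edge of a cycle in $F+\sigma$. Call $(F,f)$ \emph{admissible} if $f$ violates every edge of $F$ and no active edge. Apply Whitney's broken circuit cancellation \cite{Whitney} to the violated edges of each $f$. It gives
\[
 \Za\prod_va_v!=\sum_{(F,f)\text{ admissible}}(-1)^{|F|}.
\]
A forest with no active edge has $M^{|V(B)|-|F|}$ admissible labelings, whatever the cover. In the trivial cover no other forest has any. Thus
\begin{equation}\label{eq:nbc}
 (\Pa-\Za)\prod_va_v!=-\sum_{\substack{(F,f)\text{ admissible}\\F\text{ has an active edge}}}(-1)^{|F|}.
\end{equation}

\emph{Step 2: parity.}
For a pair in \eqref{eq:nbc}, let $\sigma$ be the smallest active edge, and let $\omega$ be the path in $F$ joining its ends. We claim that the cycle $\omega+\sigma$ has only cross edges.

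If $\sigma$ were internal, the whole cycle would be internal and $\sigma$ would be violated. So $\sigma$ is a cross edge. Suppose the cycle has a maximal run of internal edges, with ends $x<x'$. Let $x'w$ be the cross edge of the cycle at $x'$. The edge $xw$ is smaller than $x'w$. If $x'w\in F$, then $xw$ is active, and it is violated because $f(x)=f(x')$. If $x'w=\sigma$, then $xw$ is an active edge smaller than $\sigma$. Both conclusions are impossible.

Since $G$ is bipartite, $\omega$ has an odd number of edges. The pair therefore contributes $(-1)^{|F\setminus\omega|}$ to the right side of \eqref{eq:nbc}.

\emph{Step 3: positivity.}
Group the pairs by the triple $(\sigma,\omega,f|_\omega)$, and fix a triple that occurs. Call an edge \emph{forbidden} if it is active and is either violated or smaller than $\sigma$. The group consists of the labeled forests that extend $(\omega,f|_\omega)$, have all their edges violated, and have no forbidden edge.

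Each component of $F-V(\omega)$ is an unattached single vertex, an unattached tree with at least two vertices, or a \emph{branch}, meaning a tree together with one edge attaching it to $\omega$. Whether an edge is forbidden depends only on $\omega$ and on the labeled pieces containing its ends.

As polymers, take the labeled pieces of the last two kinds that create no forbidden edge when added alone to $\omega$. Let $|\gamma|$ count the vertices of $\gamma$ outside $\omega$. Give $\gamma$ weight $\pm M^{-|\gamma|}$, with sign determined by the parity of its number of edges. Two polymers are incompatible if they share a vertex outside $\omega$ or together create a forbidden edge. The second event requires two adjacent branches. The sum over our group is $M^{|V(B)\setminus V(\omega)|}$ times the polymer partition function.

Put $\xi=e^2\ld/M\le e^2/45<1/6$. An unattached tree has $M$ labelings. A branch with $j$ vertices has at most $j\ld$ possible attaching edges, and each determines the labeling. So the sums of $|w(\gamma)|e^{|\gamma|}$ over polymers of the two kinds through a given vertex are at most
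\[
 e\sum_{j\ge2}\xi^{j-1}<\frac e5
 \qquad\text{and}\qquad
 \frac{e\ld}M\sum_{j\ge1}j\xi^{j-1}<\frac{36}{25}\cdot\frac{e\ld}M.
\]
The left side of \eqref{eq:KP} is consequently at most
\[
 |\gamma|\Bigl(\frac e5+\frac{36}{25}\cdot\frac{e\ld^2}M\Bigr)
 \le|\gamma|\Bigl(\frac e5+\frac{12e}{125}\Bigr)<|\gamma|.
\]
Every nonempty group has a positive sum, and hence $\Za\le\Pa$.

\emph{Step 4: rigidity.}
If $\wG$ is not flat over $G_\occ$, take a shortest cycle there with nontrivial holonomy. It has no chord, since a chord would split it into two shorter cycles, one with nontrivial holonomy. Choose one particle at each of its vertices. Let $\sigma$ be the smallest edge of the resulting cycle, and $\omega$ the remaining path. Label $\omega$ by following the matchings from a moved label. With $F=\omega$, the only active edge is $\sigma$, and it is not violated. So some group is nonempty, and $\Za<\Pa$.
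\end{proof}

\section{Amplifying a counterexample}\label{sec:amplify}

The next argument is a tensor power trick. Copies are amplified in a similar way, for a different purpose, in \cite[Section~6]{Wat26}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose an $m$-cover of $G$ has $\Za=\lambda\Pa$ with $\lambda>1$, at the rank vector $r$. Take $j$ disjoint copies of $G$. For each right vertex $v$ in each copy, add a left vertex $v'$ of rank $r_v$ adjacent to $v$. Then add one right vertex $v_*$ of rank $m$, adjacent to all left vertices, old and new. The resulting graph has at most $2j|V|+1$ vertices.

Let $M\ge m$. In the trivial $M$-cover, a closed set with these ranks selects the same labels at $v'$ as at $v$. All selected labels therefore lie in the $m$-set chosen at $v_*$. The count is exactly $\binom Mm\Pa^j$.

Now use the given matchings on the first $m$ labels in each copy, and identity matchings everywhere else. The closed sets that choose $[m]$ at $v_*$ already number $\Za^j$. So \eqref{eq:conj} fails whenever $m\le M<\lambda^{j/m}$. Taking $j=\lfloor(n-1)/(2|V|)\rfloor$ gives $M_*(n)\ge\lambda^{j/m}$ for all large $n$.
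\end{proof}

\section{Questions left by the comparison}

The first unresolved case of \eqref{eq:conj} is $M=3$. Theorem~\ref{thm:C} shows that a subexponential version of Theorem~\ref{thm:A} would settle every case. An explicit bound of any size for $M_0(G)$ would also be of interest.

Can the hypothesis of Theorem~\ref{thm:B} be weakened to a bound linear in the load? The second factor of $\ld$ enters only through adjacent branches. Finally, our estimates do not recover the sharp constants in the deficit bound of \cite[Theorem~B]{Wat26}. We do not know whether that bound extends to all connected bipartite bases for large $M$.

\appendix
\section{Three analytic lemmas}\label{app}

The first lemma is proved by Dobrushin's induction \cite{Dobrushin}.

\begin{lemma}[Zero-free polydisc]\label{lem:zero}
On a finite set of sites, let
\[
 \Xi=\sum_{\cD}\prod_{x\in\cD}y_x\prod_j\psi_j(\cD\cap N_j).
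\]
Suppose $\psi_j(\varnothing)=1$, $|\psi_j|\le A$ and $|N_j|\le A$, and that each site lies in at most $A$ of the sets $N_j$, where $A\ge1$. There is $\rho_0(A)>0$ such that, when all $|y_x|\le\rho_0$, we have $\Xi\ne0$ and $|\Xi/\Xi_x-1|\le1/2$ for each $x$. Here $\Xi_x$ is $\Xi$ with $y_x$ set to zero.
\end{lemma}

Setting the variables to zero one at a time then defines a holomorphic logarithm of $\Xi$, and each step changes it by at most one.

\begin{proof}
Join two sites if some $N_j$ contains both. The resulting graph has degrees at most $A^2$. Induct on the number of nonzero variables.

Sort the sets $\cD\ni x$ by the component $\Gamma$ of $x$ in $\cD$. A component of size $n$ has weight at most $(\rho_0A^A)^n$ in modulus. The sum over the rest of $\cD$ is $\Xi$ with all variables in or adjacent to $\Gamma$ set to zero. By induction its modulus is at most $2^{(A^2+1)n}|\Xi_x|$. There are at most $(eA^2)^n$ choices of $\Gamma$. Summing over $n\ge1$ gives $|\Xi-\Xi_x|\le|\Xi_x|/2$ for small $\rho_0$.
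\end{proof}

The second is an elementary form of the cluster expansion at fixed particle numbers; compare \cite{PT}.

\begin{lemma}[Coefficients at low density]\label{lem:dilute}
Let $F=\sum_{\nu\ne0}F_\nu z^\nu$ be a complex power series in a fixed number of variables. Suppose $|F_\nu|\le MA^{|\nu|}$, and that the linear coefficients $F_\alpha$ satisfy $|F_\alpha|\ge M/A$. Put $W_\nn=[z^\nn]e^F$. If $\varepsilon$ is sufficiently small in terms of $A$ and the number of variables, then for $|\nn|\le\varepsilon M$ we have $W_\nn\ne0$ and
\[
 \frac{W_{\nn-e_\alpha}}{W_\nn}=\frac{n_\alpha}{F_\alpha}\bigl(1+O(\varepsilon)\bigr)
 \qquad(n_\alpha\ge1).
\]
In particular, $W_\nn>0$ if $F$ is real and every $F_\alpha>0$.
\end{lemma}
\begin{proof}
We have $W_0=1$, and differentiation gives
\[
 n_\alpha W_\nn=\sum_{\nu\le\nn}\nu_\alpha F_\nu W_{\nn-\nu}.
\]
By induction on $|\nn|$, each earlier ratio has modulus at most $2A\varepsilon$. Hence $|W_{\nn-\nu}|\le(2A\varepsilon)^{|\nu|-1}|W_{\nn-e_\alpha}|$ whenever $\nu_\alpha\ge1$. The terms with $|\nu|\ge2$ therefore sum to $O(\varepsilon M|W_{\nn-e_\alpha}|)$, with a constant independent of $\nn$. Thus $n_\alpha W_\nn=F_\alpha W_{\nn-e_\alpha}(1+O(\varepsilon))$, which closes the induction.
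\end{proof}

The third is Laplace's method. We use the notation of Section~\ref{sec:extract}.

\begin{lemma}[Saddle point]\label{lem:saddle}
Suppose $\Omega$ is small enough that the real part of the Hessian of $\log p_0$ is uniformly positive definite on it. Then $J(h)>0$ and \eqref{eq:J} holds. The estimates are uniform over functions of norm at most $\eta_MM$, for any sequence $\eta_M\to0$.
\end{lemma}
\begin{proof}
The case $q=0$ is immediate, so let $q\ge1$. Put
\[
 \phi_M=\log p_0-\frac{\ell\cdot\theta}M+\frac hM,\qquad
 \phi=\log p_0-\bar\ell\cdot\theta.
\]
Then $\phi_M\to\phi$ uniformly on $\Omega$, and all derivatives converge on the concentric polydisc of radius $2\rho$. By Lemma~\ref{lem:ground}, $\phi_M$ has a real critical point $\theta_M\to\bt$. The assumption on the Hessian gives
\[
 \operatorname{Re}\phi_M(\theta_M+i\varphi)\le\phi_M(\theta_M)-c\|\varphi\|_2^2
 \qquad(\varphi\in[-\rho,\rho]^q).
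\]

Let $J(h;\psi)$ be the integral $J(h)$ with an extra factor $\psi$. Move its real part from $\bt$ to $\theta_M$. On the connecting faces some $|\varphi_j|$ equals $\rho$, so they contribute $O(\|\psi\|e^{M\phi_M(\theta_M)-cM})$. On the new contour, rescale $\varphi$ by $M^{-1/2}$ and use dominated convergence. Since $|\psi(\theta)-\psi(\bt)|=O(\|\psi\|\,\|\theta-\bt\|_2)$ there, we obtain
\[
 J(h;\psi)=\frac{e^{M\phi_M(\theta_M)}}{\sqrt{(2\pi M)^q\det\nabla^2\phi(\bt)}}
 \bigl(\psi(\bt)+o(\|\psi\|)\bigr).
\]
The integrals are real, by the symmetry $\varphi\mapsto-\varphi$. Taking $\psi=1$ gives positivity and the first formula in \eqref{eq:J}. For the second, integrate
\[
 \frac d{dx}\log J(h+x\psi)=\frac{J(h+x\psi;\psi)}{J(h+x\psi)}=\psi(\bt)+o(\|\psi\|)
\]
over $0\le x\le1$. All errors depend on $h$ only through the bound on its norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Theta} M.~V. Bui, H. Kaul, M. Maxfield, J.~A. Mudrock, P. Shin, and S. Thomason, \emph{Non-chromatic-adherence of the DP color function via generalized theta graphs}, arXiv:2110.04058.

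\bibitem{Csikvari} P. Csikv\'ari, \emph{Extremal regular graphs: the case of the infinite regular tree}, arXiv:1612.01295.

\bibitem{Dobrushin} R.~L. Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2, vol.~177 (1996), 59--81.

\bibitem{Dong} F.~M. Dong, \emph{Proof of a chromatic polynomial conjecture}, J. Combin. Theory Ser. B \textbf{78} (2000), 35--44.

\bibitem{Handelman} D. Handelman, \emph{Deciding eventual positivity of polynomials}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 57--79.

\bibitem{Harris} T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{KMS} H. Kaul, J.~A. Mudrock, and G. Sharma, \emph{Shameful inequalities for list and DP coloring of graphs}, arXiv:2412.16790.

\bibitem{KMSU} H. Kaul, J.~A. Mudrock, G. Sharma, and A. Ullyot, \emph{The DP color function of bipartite graphs}, arXiv:2608.02335.

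\bibitem{KP} R. Koteck\'y and D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103} (1986), 491--498.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, \emph{A characterization of polynomials whose high powers have non-negative coefficients}, Discrete Anal. 2020:20.

\bibitem{PT} E. Pulvirenti and D. Tsagkarogiannis, \emph{Cluster expansion in the canonical ensemble}, Comm. Math. Phys. \textbf{316} (2012), 289--306.

\bibitem{Ruozzi} N. Ruozzi, \emph{The Bethe partition function of log-supermodular graphical models}, Advances in Neural Information Processing Systems 25 (2012); arXiv:1202.6035.

\bibitem{Sokal} A.~D. Sokal, \emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}, Combin. Probab. Comput. \textbf{10} (2001), 21--77.

\bibitem{Vontobel} P.~O. Vontobel, \emph{Counting in graph covers: a combinatorial characterization of the Bethe entropy function}, IEEE Trans. Inform. Theory \textbf{59} (2013), 6018--6048.

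\bibitem{WQY} W. Wang, J. Qian, and Z. Yan, \emph{When does the list-coloring function of a graph equal its chromatic polynomial}, J. Combin. Theory Ser. B \textbf{122} (2017), 543--549.

\bibitem{Wat11} Y. Watanabe, \emph{A conjecture on independent sets and graph covers}, arXiv:1109.2445.

\bibitem{Wat26} Y. Watanabe, \emph{Coefficientwise extremality and rigidity for independent sets in bipartite graph covers}, arXiv:2610.14892.

\bibitem{Whitney} H. Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc. \textbf{38} (1932), 572--579.

\bibitem{ZD} M. Zhang and F. Dong, \emph{When chromatic polynomials coincide with list-color functions: a threshold linear in the maximum degree}, arXiv:2609.08540.

\end{thebibliography}
\end{document}
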